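\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{A short proof of Todorov's theorems on threefolds of large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a threefold of general type of volume greater than
$240^3$ has positive second plurigenus and birational fifth canonical map.
The proof neither cuts down log canonical centres nor constructs a fibration
of the threefold.
\end{abstract}

\section{Introduction.}

Let $X$ be a complex projective variety of general type. We write $P_m$,
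$\phi_{mK_X}$ and $\vol(X)$ for the plurigenera, the pluricanonical maps and
the canonical volume of a resolution of $X$. One would like to know how soon
$P_m$ becomes positive and $\phi_{mK_X}$ becomes birational. For curves this
happens by $m=1$ and $m=3$ respectively, and for surfaces by $m=2$ and $m=5$
(Bombieri \cite{Bom}). In higher dimension, bounds depending only on $\dim X$
exist by the work of Hacon--McKernan \cite{HM}, Takayama \cite{Tak} and
Tsuji \cite{Tsu}.

Todorov \cite{Tod} discovered that threefolds of large volume obey the bounds
for surfaces: $P_2>0$ if $\vol(X)>2304^3$, and $\phi_{5K_X}$ is birational if
$\vol(X)>4355^3$. Di Biagio \cite{DB} lowered these constants to $879^3$ and
$2\cdot1917^3$. For birationality, M.~Chen \cite{Chen} reached $12^3$ and
Chen--Ding \cite{CD} reached $86$. The bicanonical map in large volume is
studied further by Jiang--Liu \cite{JL}.

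The proofs in \cite{Tod,DB,Chen,CD} all lower the dimension of log canonical
centres by the induction of \cite{HM} or \cite{Tak}, which rests on extension
theorems for log pluricanonical forms. When this is too costly they use
McKernan's covering families of centres \cite{McK}, pass to a fibration over a
curve, and appeal to Kawamata's extension theorem or to semipositivity. We
prove both of Todorov's theorems without any of these tools.

\begin{teo}\label{T1}
A projective threefold $X$ of general type with $\vol(X)>240^3$ has $P_2>0$.
\end{teo}

\begin{teo}\label{T2}
For a projective threefold $X$ of general type with $\vol(X)>240^3$, the map
$\phi_{5K_X}$ is birational.
\end{teo}

Products of a surface with curves of large genus show that the indices $2$
and $5$ cannot be lowered. The number $240^3$ is simply what the argument
gives, and we do not recover the smaller constants of \cite{Chen,CD}.

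The plan is as follows. However large the volume is, we impose only
multiplicity $3$ at two very general points of a minimal model. This uses up a
bounded amount of volume, so by the Hodge inequality the fixed part has degree
less than $19$ with respect to $K_X$. Unless $X$ is covered by surfaces of
degree less than $19$, the very first centre is therefore a point or a curve,
and we lift sections from it directly. On a curve, the bicanonical sections so
obtained supply the degree bound needed for $5K_X$. If $X$ is covered by such
surfaces, we stay on the total space of a covering family, of degree $d$ over
$X$. There the pullback of $K_X$ has $d$ times the volume, which pays for
extending forms from $2d$ fibres at once. The trace map then brings the forms
down to $X$, so it does not matter whether $d=1$.

Several ingredients are borrowed. For surfaces, the idea of bounding the degree
of the fixed part appears in Lazarsfeld's lectures \cite{Lec}. Restricting to
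a single divisor and arguing according to the dimension of its image is the
Kawamata--Reid--Shokurov method, as used in \cite{EL,Kaw}. When $d=1$,
Claim~\ref{adj} is a form of the canonical restriction inequality of Chen--Zuo
\cite{CZ}, and statements like Claim~\ref{ext} are proved in
\cite{Tod,DB,CJ}; we set up the vanishing as in \cite{Chen}.
Lemma~\ref{surf} adapts a multiplicity estimate of \cite{Tod} to Du Val points.
Sharper estimates of this kind are due to Koll\'ar \cite[Appendix]{CCJ}.
The steps that we have not found in the earlier proofs are the use of a fixed
multiplicity to exclude surfaces of large degree, the passage from $2K_X$ to
$5K_X$ on a curve, and the use of the trace.

\section{Preliminaries.}

\subsection{Notation.}

We work over $\C$ with the terminology of \cite{KM}. Numerical equivalence is
written $\equiv$, and snc means simple normal crossing. By \cite{Mori} we may
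and do assume that $X$ is minimal: it is $\Q$-factorial and terminal, and
$K=K_X$ is nef. Then $X\setminus\Xr$ is finite, $P_m=h^0(X,mK)$, and our
standing hypothesis reads
$$K^3=\vol(X)>240^3.$$
We call an irreducible surface $S\subset X$ \emph{small} if $K^2\cdot S<19$.

Whenever a smooth projective threefold $Y$ maps onto $X$, we denote by $L$ the
pullback of $K$ and write
$$K_Y=L+W.$$
The ramification $\Q$-divisor $W$ is effective because $X$ is terminal. Both
$L$ and $W$ are integral over $\Xr$. As $X$ is $\Q$-factorial, pushing divisors
forward to $X$ respects numerical equivalence.

A set is \emph{very general} if its complement is a countable union of proper
closed subsets. A variety of general type is not covered by rational or
elliptic curves. So we can fix a very general set $\Omega\subset\Xr$ such that
every curve meeting $\Omega$ has geometric genus at least $2$. A section
\emph{separates} two points if it vanishes at exactly one of them. If any two
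distinct points of some very general set are separated by a section of $mK$,
then $\phi_{mK}$ is injective on a very general set, and hence birational.

\subsection{Volumes.}

We use three standard facts about $\Q$-divisors on a smooth projective
threefold (\cite{Laz}, Theorems 11.4.4, 1.6.1 and 2.2.15).
\begin{description}
\item[(V1)] (Fujita) If $M$ is big and $\eta>0$, then the pullback of $M$ to
some smooth birational model is numerically the sum of an effective
$\Q$-divisor and an ample $\Q$-divisor $A$ with $A^3>\vol(M)-\eta$.
\item[(V2)] If $A$ and $B$ are nef, then $(B^2\cdot A)^3\ge(B^3)^2A^3$.
\item[(V3)] If $A$ and $B$ are nef and $A^3>3A^2\cdot B$, then $A-B$ is big.
\end{description}

\begin{lem}\label{fix}
Let $x\ne y$ be smooth points of $X$. There are a resolution $\mu:Y\to X$, an
snc divisor $\sum E_i$ containing all exceptional divisors, and a $\Q$-divisor
$\Gamma=\sum\gamma_iE_i$ with all $\gamma_i>0$, such that the following hold,
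where $W=\sum w_iE_i$ and $c_i=(1+w_i)/\gamma_i$.
\begin{enumerate}
\item[(1)] $L-\Gamma$ is ample, and the $c_i$ are pairwise distinct.
\item[(2)] Each of $x$ and $y$ lies in $\mu(E_i)$ for some $i$ with $c_i\le1$.
\item[(3)] If $c_i\le1$ and $\mu(E_i)$ is a surface, then it is small.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be the blow-up of $x$ and $y$, with exceptional divisor $\Xi$.
Vanishing to order $3k$ at both points imposes at most $2\binom{3k+2}{3}$
conditions, so $\vol(b^*K-3\Xi)\ge K^3-54$. By (V1), on a smooth model $Y$
dominating the blow-up we have
$$L\equiv A+\Gamma,\qquad A\text{ ample},\qquad A^3>K^3-55,$$
where $\Gamma$ is at least the pullback of $3\Xi$. These conditions persist on
a log resolution, once a small exceptional divisor is moved from $A$ to
$\Gamma$. They also persist if the $\gamma_i$ are increased slightly, so we
may take the $\gamma_i$ positive and the $c_i$ distinct. This gives (1). The
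two components of $\Xi$ have $w_i=2$ and $\gamma_i\ge3$, which gives (2).

By (V2),
$$L^2\cdot\Gamma=K^3-L^2\cdot A\le K^3\Bigl(1-\sqrt[3]{1-55/K^3}\Bigr)<19,$$
because $(1-19/v)^3<1-55/v$ for $v\ge600$. If $\mu(E_i)$ is a surface and
$c_i\le1$, then $w_i=0$ and $\gamma_i\ge1$. Since $L$ is nef, it follows that
$K^2\cdot\mu(E_i)\le L^2\cdot\Gamma<19$.
\end{proof}

\subsection{Vanishing.}

All sections will be lifted by means of the Kawamata--Viehweg theorem
(\cite{KM}, Theorem 2.64 and Corollary 2.68).

\begin{teo}\label{KV}
Let $N$ be an integral divisor on a smooth projective variety $Y$. Suppose
that $N-K_Y-\Delta$ is nef and big for some $\Q$-divisor $\Delta$ with snc
support and coefficients in $[0,1)$. Then $H^1(Y,N)=0$, and
$R^1\mu_*\OO_Y(N)=0$ for every birational morphism $\mu$ from $Y$ to a
projective variety.
\end{teo}

\subsection{Surfaces.}\label{surfaces}

For a smooth projective surface $F$ of general type, let $\sigma:F\to\Sigma$
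be the morphism to its canonical model, and write
$$K_F=H+J,\qquad H=\sigma^*K_\Sigma.$$
The surface $\Sigma$ has Du Val singularities, and $\sigma$ contracts only
rational curves. The divisor $J$ is integral, effective and exceptional, and
every section of $mK_F$ vanishes along $mJ$. By Bombieri \cite{Bom},
$h^0(F,2K_F)>0$ and $5K_\Sigma$ is very ample.

\begin{lem}\label{surf}
Suppose that $H^2\le19$. Let $m$ be a positive integer, and let $\Psi$ be an
effective $\Q$-divisor on $F$ with $\Psi\equiv(m-1)J+\epsilon H$, where
$0<\epsilon\le1/40000$. Then $\lfloor\Psi\rfloor\le mJ$.
\end{lem}

\begin{proof}
Put $\Theta=\sigma_*\Psi$. Then $\Psi=(m-1)J+\sigma^*\Theta$, since the
difference is exceptional and has degree zero on all exceptional curves. It is
enough to show that $(\Sigma,\Theta)$ is klt, for then
$\lfloor\sigma^*\Theta\rfloor\le J$.

On the minimal resolution of $\Sigma$, Noether's formula and Noether's
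inequality $2p_g\le H^2+4$ give
$$h^{1,1}=10+10p_g-8q-H^2\le4H^2+30\le106,$$
so there are at most $105$ exceptional curves over $\Sigma$. Near any point
$p$, the surface $\Sigma$ is analytically $\C^2/G$ with
$G\subset\mathrm{SL}_2(\C)$ finite. The order of $G$ is $n+1$ for $A_n$,
$4(n-2)$ for $D_n$, and at most $120$ for $E_6$, $E_7$, $E_8$. Thus
$|G|\le420$.

Choose $C\in|5K_\Sigma|$ through $p$ having no component in common with
$\Theta$. The pullbacks $\tilde\Theta$ and $\tilde C$ to $\C^2$ satisfy
$$\mult_0\tilde\Theta\le(\tilde\Theta\cdot\tilde C)_0\le|G|\,(\Theta\cdot C)
\le420\cdot5\cdot19\,\epsilon<1.$$
Hence $(\C^2,\tilde\Theta)$ is klt at $0$ (\cite{Laz}, Proposition 9.5.13).
The quotient map is \'etale in codimension one, so $(\Sigma,\Theta)$ is klt at
$p$ (\cite{KM}, Proposition 5.20).
\end{proof}

\section{Proof of Theorem \ref{T1}.}\label{S3}

We carry out the constructions for two points and for $m\in\{2,5\}$, so that
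they will serve for Theorem \ref{T2} as well.

Suppose first that $X$ contains at most countably many small surfaces; the
opposite situation is Case III below. Remove these surfaces from $\Omega$, and
apply Lemma \ref{fix} to two distinct points $x,y\in\Omega$. For
$z\in\{x,y\}$ put
$$c(z)=\min\{c_i : z\in\mu(E_i)\}\le1,$$
and name the points so that $c:=c(x)\ge c(y)$. Let $E$ be the unique $E_i$
with $c_i=c$, and let $V=\mu(E)$. Then $x\in V$, so $\dim V\le1$ by Lemma
\ref{fix}(3). Define
$$N_m=K_Y+E+\lceil(m-1)L-c\Gamma\rceil.$$
The divisor $A'=L-c\Gamma=(1-c)L+c(L-\Gamma)$ is ample, and
\begin{equation}\label{Nm}
N_m=K_Y+E+\Delta_m+(m-2)L+A',
\end{equation}
where $\Delta_m$ is supported on $\sum E_i$ and has coefficients in $[0,1)$.
Since $V$ meets $\Xr$, the coefficients of $E$ in $L$ and in $W$ are integers.
Hence so is its coefficient in $c\Gamma$, and $E$ is not a component of
$\Delta_m$.

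\begin{lem}\label{lift}
The sheaf $\mu_*\OO_Y(N_m)$ is contained in $\OO_X(mK)$. Moreover:
\begin{enumerate}
\item[(1)] The restriction $H^0(Y,N_m)\to H^0(E,N_m|_E)$ is surjective.
\item[(2)] Near $x$ we have $\mu_*\OO_Y(N_m)=\OO_X(mK)$, and restriction to
$E$ identifies $\OO_X(mK)|_V$ with $\mu_*\OO_E(N_m)$.
\item[(3)] If $c(y)=c$, then $y\in V$ and (2) holds near $y$ too. If
$c(y)<c$, then every element of $H^0(Y,N_m)\subset H^0(X,mK)$ vanishes at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\Xr$ we have $N_m=mL+Z$ with $Z=\lceil W-c\Gamma\rceil+E$. Since
$w_i-c\gamma_i=-1+(c_i-c)\gamma_i$, the coefficient of $E_i$ in $Z$ is
non-negative if $c_i>c$, zero if $c_i=c$, and negative if $c_i<c$. It can be
positive only if $E_i$ is exceptional. This proves the inclusion. It also
proves equality near $x$, because $Z$ is effective over a neighbourhood of
$x$.

By \eqref{Nm}, Theorem \ref{KV} applies to $N_m-E$. This gives (1), and shows
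that $\mu_*\OO_Y(N_m)\to\mu_*\OO_E(N_m)$ is surjective. As $E$ does not occur
in $Z$, the kernel near $x$ consists of the sections of $mK$ that vanish on
$V$. This proves (2).

If $c(y)=c$, then $y\in V$ because the $c_i$ are distinct, and the same
argument applies at $y$. If $c(y)<c$, then some $E_i$ whose image contains $y$
has negative coefficient in $Z$. All sections of $N_m$, viewed on $X$, then
vanish at $y$.
\end{proof}

\medskip
\emph{Case I: $\dim V=0$.}

Here $V=\{x\}$. By Lemma \ref{lift}(1) and (2), some element of
$H^0(Y,N_m)\subset H^0(X,mK)$ does not vanish at $x$. In particular $P_2>0$.

\medskip
\emph{Case II: $\dim V=1$.}

Let $C$ be the normalization of $V$. Its genus $g$ is at least $2$, since
$x\in\Omega$. Let $h:E\to C$ be the induced morphism, and put
$M_m=h_*\OO_E(N_m)$. This sheaf is torsion free, and it has rank one by Lemma
\ref{lift}(2). So it is a line bundle.

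Let $Q$ be any divisor on $C$ of degree $\lfloor(m-2)K\cdot V\rfloor$. Then
$(m-2)L|_E-h^*Q$ is nef. By \eqref{Nm} and Theorem \ref{KV} on $E$, we get
$H^1(E,N_m|_E-h^*Q)=0$. The Leray spectral sequence gives
$H^1(C,M_m(-Q))=0$. As $Q$ varies, $M_m(-Q)$ runs through all line bundles of
its degree, and in every degree up to $2g-2$ there is a line bundle with
$H^1\neq0$. Therefore
\begin{equation}\label{deg}
\deg M_m\ge2g-1+\lfloor(m-2)K\cdot V\rfloor.
\end{equation}
Lemma \ref{lift}(1) and Riemann--Roch now give $P_2\ge h^0(C,M_2)\ge g\ge2$.

\medskip
\emph{Case III: $X$ contains uncountably many small surfaces.}

The Hilbert scheme of $X$ has countably many components, and the small
surfaces form an open subset of it. This subset therefore contains a curve.
Complete and normalize the curve, and resolve the total space of the family
over it. We obtain a smooth projective threefold $U$ with morphisms
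$$X\xleftarrow{\ \pi\ }U\xrightarrow{\ f\ }T,$$
where $T$ is a smooth curve, $\pi$ is generically finite of some degree $d$,
and $(\pi,f)$ is birational onto its image. A general fibre $F$ of $f$ is
smooth and connected, and $\pi$ maps it birationally onto a small surface $S$.

Set $a=240000$, so that $240^3>57a$. Then
$$L^3=dK^3>57ad>3ad\,(L^2\cdot F).$$
By (V3) there is an effective $\Q$-divisor $R$ with
\begin{equation}\label{R}
L\equiv adF+R,\qquad\text{and hence}\qquad K\equiv aS+R',
\end{equation}
where $R'=\pi_*R/d$. Blowing up $U$, we may assume that $W+R$ has snc support.

From now on a \emph{general fibre} is a fibre $F$ as above which is not a
component of $W+R+\pi^*R'$ and on which $L$ is big. This excludes only
finitely many fibres. For such $F$ the divisor $K_F=(L+W)|_F$ is big, and we
use the notation $\sigma$, $\Sigma$, $H$, $J$ of Section \ref{surfaces}.

\begin{claim}\label{adj}
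On a general fibre, $(1+\frac1a)L|_F\equiv H+B$ for an effective $\Q$-divisor
$B$, and $H^2\le19$.
\end{claim}

\begin{proof}
Let $\rho:F\to S^\nu$ be the birational morphism to the normalization of $S$.
Since $X$ is smooth outside a finite set, adjunction gives
$(K+S)|_{S^\nu}\sim_\Q\rho_*K_F+D$, where $D\ge0$ is the conductor. Put
$$B_0=\rho^*(\rho_*K_F+D)-H.$$
Then $-B_0$ is $\rho$-nef and $\rho_*B_0=\rho_*J+D\ge0$. By the negativity
lemma (\cite{KM}, Lemma 3.39), these two properties imply $B_0\ge0$. By
\eqref{R} we have $(1+\frac1a)K\equiv K+S+\frac1aR'$, so we can take
$B=B_0+\frac1a\pi^*R'|_F$.

As $H$ and $L|_F$ are nef, the integer $H^2$ is at most
$(1+\frac1a)^2L^2\cdot F<20$.
\end{proof}

\begin{claim}\label{ext}
Let $\Lambda=(m-1)W+\frac2aR$, and let $F_1,\dots,F_n$ be distinct general
fibres with $n\le2d$. Then the restriction map
$$H^0(U,mK_U-\lfloor\Lambda\rfloor)\longrightarrow
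\bigoplus_{j=1}^nH^0(F_j,mK_{F_j})$$
is surjective.
\end{claim}

\begin{proof}
By \eqref{R} the divisor
$$(m-1)K_U-\Lambda-\sum F_j\equiv\Bigl(m-1-\frac2a\Bigr)L+(2d-n)F$$
is nef and big. Theorem \ref{KV}, with $\Delta$ the fractional part of
$\Lambda$, gives $H^1(U,mK_U-\lfloor\Lambda\rfloor-\sum F_j)=0$. So the image
of our map is
$\bigoplus H^0(F_j,mK_{F_j}-\lfloor\Lambda\rfloor|_{F_j})$. Since all sections
of $mK_F$ vanish along $mJ$, it remains to check that
$\lfloor\Lambda\rfloor|_F\le mJ$ on a general fibre.

Put $\epsilon=\frac{m+1}{a+1}<\frac1{40000}$, so that
$m-1-\frac2a=(m-1-\epsilon)(1+\frac1a)$. We have $W|_F\equiv K_F-L|_F$ and
$R|_F\equiv L|_F$. Claim \ref{adj} therefore gives
$$\Lambda|_F\equiv(m-1)(H+J)-(m-1-\epsilon)(H+B).$$
Thus the effective divisor $\Psi=\Lambda|_F+(m-1-\epsilon)B$ satisfies
$\Psi\equiv(m-1)J+\epsilon H$. By Lemma \ref{surf},
$\lfloor\Lambda\rfloor|_F\le\lfloor\Psi\rfloor\le mJ$.
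\end{proof}

We now descend to $X$. Over $\Xr$ we have $\lfloor\Lambda\rfloor\ge(m-1)W$, so
there a section $t$ of $mK_U-\lfloor\Lambda\rfloor$ is a section of
$K_U+(m-1)\pi^*K$. The trace map $\pi_*\omega_U\to\omega_X$ over $\Xr$,
twisted by $(m-1)K$, sends it to
$$\operatorname{Tr}(t)\in H^0(\Xr,mK)=H^0(X,mK).$$
Choose a dense open set $X^\circ\subset\Xr$ over which $\pi$ is finite and
\'etale, such that $\pi^{-1}(X^\circ)$ meets only general fibres and $(\pi,f)$
is injective on $\pi^{-1}(X^\circ)$. For $x\in X^\circ$, the $d$ points of
$\pi^{-1}(x)$ then lie on $d$ distinct general fibres. Identifying the
canonical lines by the differential of $\pi$, we have
\begin{equation}\label{tr}
\operatorname{Tr}(t)(x)=\sum_{\pi(u)=x}t(u).
\end{equation}

Take a fibre $F_1$ meeting $\pi^{-1}(X^\circ)$, a non-zero section $t_1$ of
$2K_{F_1}$, and a point $u\in F_1\cap\pi^{-1}(X^\circ)$ with $t_1(u)\ne0$. Put
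$x=\pi(u)$. By Claim \ref{ext}, $t_1$ extends to a section $t$ that vanishes on
the other $d-1$ fibres meeting $\pi^{-1}(x)$. By \eqref{tr},
$\operatorname{Tr}(t)(x)\ne0$. Hence $P_2>0$ in this case too.\qed

\section{Proof of Theorem \ref{T2}.}

We keep the three cases and the notation of Section \ref{S3}. In Cases I and
II, $x$ and $y$ were arbitrary distinct points of $\Omega$. In Case III we take
arbitrary distinct points $x,y\in\Omega\cap X^\circ$. It suffices to find a
section of $5K$ that vanishes at $y$ but not at $x$.

\medskip
\emph{Case I.} We have found an element of $H^0(Y,N_5)$ that does not vanish
at $x$. Since $y\notin V$, it vanishes at $y$ by Lemma \ref{lift}(3).

\medskip
\emph{Case II.} Lift two independent sections of $M_2$ to sections of $2K$.
Their ratio defines a non-constant map $C\to\mathbb{P}^1$, of degree at least
$2$ because $g>0$. So a general member of the pencil they span does not contain
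$V$ and meets it in at least two points of $\Xr$. Thus $2K\cdot V\ge2$. By
\eqref{deg}, $\deg M_5\ge2g+2$, and $M_5$ is very ample.

Let $p\in C$ lie over $x$. By Lemma \ref{lift}(2), a local generator of
$\OO_X(5K)$ at $x$ generates $M_5$ at $p$. Hence an element of $H^0(Y,N_5)$
vanishes at $x$ if and only if its image in $H^0(C,M_5)$ vanishes at $p$.

If $c(y)<c$, lift any section of $M_5$ that is non-zero at $p$. The lift
vanishes at $y$ by Lemma \ref{lift}(3). If $c(y)=c$, then $y\in V$, and the
same criterion holds for $y$ and a point $p'\in C$ over it. We then lift a
section of $M_5$ that vanishes at $p'$ but not at $p$.

\medskip
\emph{Case III.} Let $F_1,\dots,F_n$ be the fibres meeting
$\pi^{-1}\{x,y\}$. They are general, and $n\le2d$. Number them so that $F_1$
contains a point $u$ over $x$. Then $F_1$ contains no other point over $x$,
and at most one point $u'$ over $y$.

No rational curve of $F_1$ passes through $u$, since $\pi$ is \'etale at $u$
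and $x\in\Omega$. So $\sigma:F_1\to\Sigma$ is an isomorphism over a
neighbourhood of $\sigma(u)$. As $5K_\Sigma$ is very ample, there is a section
$t_1$ of $5K_{F_1}$ with $t_1(u)\ne0$, and with $t_1(u')=0$ if $u'$ exists. By
Claim \ref{ext} it extends to a section $t$ that vanishes on $F_2,\dots,F_n$.
By \eqref{tr}, $\operatorname{Tr}(t)$ vanishes at $y$ but not at $x$.\qed

\end{document}
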